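# A short proof of the asymptotics of the game brush number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinnersley and Prałat proved that the game brush number of $K_n$ is $(1+o(1))n^2/e$, and that the game brush number of $\mathcal G(n,p)$ is asymptotically almost surely $(1+o(1))pn^2/e$ when $pn\gg\ln n$. We prove both results at once by two counting arguments, one for each player, carried out directly on the given graph. The proof applies to every graph with evenly distributed edges. It extends the result for random graphs to the range $pn\to\infty$.

## 1. Introduction

The *brushing game* is played on a finite simple graph $G=(V,E)$. Initially all vertices are *dirty* and there are no brushes. Two players, Min and Max, alternately place one brush on a dirty vertex. A dirty vertex that holds at least as many brushes as it has dirty neighbours *fires*: it sends one brush to each dirty neighbour and becomes *clean*. Any remaining brushes are *stranded* on it. After each move, vertices fire one at a time, in any order, until none can fire.

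The game ends when all vertices are clean. Min wants to minimize the number of moves, and Max wants to maximize it. The *game brush number* $b_g(G)$ is the number of moves under optimal play when Min starts.

### Previous results

The cleaning process is due to Messinger, Nowakowski and Prałat [5]. Kinnersley and Prałat [4] introduced the game. Their main results (Theorems 4 and 5 in the arXiv version) are

$$b_g(K_n)=(1+o(1))\,n^2/e$$

and, for $pn\gg\ln n$, asymptotically almost surely (a.a.s.),

$$b_g(\mathcal G(n,p))=(1+o(1))\,p\,b_g(K_n)=(1+o(1))\,pn^2/e.$$

Theirs is the only proof that I know of. It has five steps:

1. Analyse the play of a greedy Min against a balancing Max on $K_n$.
2. Prove that Min's strategy is a best response, by an exchange argument.
3. Prove that Max's strategy is a best response, by induction over a three-parameter family of auxiliary games.
4. Couple the game on $K_n$ with a fractional game, a device also used in [3].
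5. Couple the fractional game with the game on $\mathcal G(n,p)$, controlling all $n!$ firing orders.

Both couplings use an oracle that adds brushes, together with a monotonicity lemma.

### What is new

For $S,T\subseteq V$, let $E(S,T)$ be the number of ordered pairs $(u,v)\in S\times T$ such that $uv$ is an edge. Thus $E(S,S)$ is twice the number of edges inside $S$. All constants implied by $O(\cdot)$ are absolute.

**Theorem 1.** *Let $G$ have $n\ge4$ vertices, and let $0<p\le1$ and $\Delta\ge n$. Suppose that*

$$\bigl|E(S,T)-p|S||T|\bigr|\le\Delta\quad\text{whenever $S,T\subseteq V$ are equal or disjoint.}\tag{1}$$

*Then $b_g(G)=pn^2/e+O(\Delta)$. The same estimate holds if Max starts.*

**Corollary 2.**

(a) $b_g(K_n)=n^2/e+O(n)$.

(b) *If $pn\ge1$, then with probability $1-O(e^{-n/2})$,*

$$b_g(\mathcal G(n,p))=pn^2/e+O(n\sqrt{pn}).$$

*In particular, if $pn\to\infty$, then a.a.s.*

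$$b_g(\mathcal G(n,p))=(1+o(1))\,p\,b_g(K_n)=(1+o(1))\,pn^2/e.$$

The main contribution is the proof. It uses no auxiliary game, coupling, exchange argument or monotonicity lemma. Theorem 1 is proved from the rules of the game, and Corollary 2 needs only the Chernoff bound in addition. To my knowledge, the deterministic statement, and the range and error term in (b), are also new.

The two strategies are essentially those of [4]. The function

$$F(x)=2px^2\ln(n/x)\qquad(0<x\le n)$$

also appears there, with $p=1$, as the approximate solution of the recurrence obtained when these strategies meet on $K_n$. Its maximum is $F(n/\sqrt e)=pn^2/e$. Here we analyse each strategy against an arbitrary opponent. We therefore do not need the further fact from [4] that the strategies are exactly optimal on $K_n$, and we do not reprove it. Bounding a number of brushes by the size of an edge cut, as in (5) below, is standard for the one-player problem; see [1, 5].

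**A convention.** We let isolated vertices fire before the first move. In [4] they fire just after it. This only gives the first player the option of spending one move to hand the start to the opponent. Since Theorem 1 covers both starting players, it holds under either convention.

## 2. The upper bound

The *deficit* of a dirty vertex is its number of dirty neighbours minus the number of brushes it holds. Placing a brush on the vertex lowers its deficit by 1, and the firing of a neighbour lowers it by 2. Between moves, every deficit is at least 1. A vertex that fires with deficit $-s$ strands $s$ brushes.

**Min's strategy.** Play on a dirty vertex of least deficit.

Let $D$ be the current set of dirty vertices, and let $R$ be the sum of their deficits. Then

$$R=E(D,D)-(\text{number of brushes on }D).\tag{2}$$

Divide the game into *phases*, each ending with the first move that causes a firing, together with the resulting cascade of firings. Call the vertex on which that move is made the *leader* of the phase. Until a firing occurs, each move of Min lowers the least deficit by 1, and no move raises it. So a phase lasts at most $2R/|D|$ moves, where $R$ and $D$ are taken at its start.

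Consider the position after $k$ phases. Let $t_k$ be the number of moves made so far, and let $A$ be the set of clean vertices that are not leaders. Put

$$m=n-k=|D|+|A|.$$

**Stranded brushes.** A leader fires with deficit 0 and strands nothing. Suppose that $v\in A$ fired after exactly $i$ of its neighbours in $A$. Unless $v$ is isolated, its deficit was at least 1 before its cascade, and that cascade contained just one leader. Hence $v$ strands at most $2(i+1)-1=2i+1$ brushes. Summing over $A$, at most $E(A,A)+n$ brushes are stranded. All other brushes are on $D$, so (1) and (2) give

$$R\le p\bigl(|D|^2+|A|^2\bigr)-t_k+3\Delta.\tag{3}$$

**While at least half of the vertices are dirty.** Suppose that $|D|\ge n/2$. Then $|A|\le|D|\le m$, so $|D|^2+|A|^2\le m|D|$. By (3),

$$t_{k+1}-t_k\le\frac{2R}{|D|}\le2pm-\frac{2t_k}{m}+\frac{12\Delta}{n}.$$

Since $1-2/m\le(1-1/m)^2$ and $p\le\Delta/n$, it follows that

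$$t_{k+1}\le\Bigl(1-\frac1m\Bigr)^2(t_k+2pm)+\frac{16\Delta}{n}.$$

Dividing by $(m-1)^2\ge n^2/16$, we obtain

$$\frac{t_{k+1}}{(m-1)^2}\le\frac{t_k}{m^2}+\frac{2p}{m}+O\Bigl(\frac{\Delta}{n^3}\Bigr).\tag{4}$$

Let $K$ be the least number of phases after which $|D|<n/2$. Sum (4) over $0\le k<K$, using $t_0=0$ and $\sum_{m=n-K+1}^n1/m\le\ln\frac n{n-K}$. This gives

$$t_K\le F(n-K)+O(\Delta)\le pn^2/e+O(\Delta).$$

**The rest of the game.** After $K$ phases we have $|D|<n/2$. Every edge from $V\setminus D$ to $D$ has delivered a brush to $D$. By (1) and (2),

$$R\le E(D,D)-E(D,V\setminus D)\le p|D|(2|D|-n)+2\Delta\le2\Delta.$$

Each move lowers $R$ by at least 1, so at most $2\Delta$ moves remain. The game therefore lasts at most $pn^2/e+O(\Delta)$ moves. $\qquad\square$

## 3. The lower bound

The *load* of a vertex is the number of brushes that the two players have placed on it. Brushes received from neighbours are not counted.

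**Max's strategy.** Play on a dirty vertex of least load.

Fix any completed game in which Max follows this strategy. Let $a=\lfloor n/\sqrt e\rfloor+1$, so that $n/\sqrt e<a<n$. Let $Z$ consist of the last $a$ vertices to fire, and let $C=V\setminus Z$. We show that every vertex of $Z$ acquires a large load before $C$ is clean.

**A cut bound.** Let $J\subseteq C$ have $j$ vertices. It sends a brush along every edge to $Z$. From outside, it receives at most one brush along each edge to $C\setminus J$, and nothing else. Hence, by (1), the total final load of $J$ is at least

$$E(J,Z)-E(J,C\setminus J)\ge pj(2a-n+j)-2\Delta.\tag{5}$$

**Stages.** Consider the moves that Max makes while some vertex of $C$, and hence every vertex of $Z$, is dirty. For an integer $\ell\ge0$, let *stage $\ell$* consist of those among them that raise a load from $\ell$ to $\ell+1$, together with Min's replies. The least load of a dirty vertex never decreases, so the stages occur in order. Some stages may be empty.

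Let $u_\ell$ be the number of brushes placed on $C$ in stages $\ell,\ell+1,\dots$. Every move on $C$ belongs to a stage, except possibly an opening move by Min. Write

$$Q(j,\ell)=pj(2a-n+j)-\ell j.$$

Taking $J=C$ in (5) gives

$$u_0\ge Q(n-a,0)-2\Delta-1.\tag{6}$$

In stage $\ell$, Max plays on each vertex at most once. Let $J$ be the set of vertices of $C$ on which he plays in this stage, and let $j_\ell=|J|$. He makes at most $a+j_\ell$ moves in the stage, and therefore so does Min. Only $j_\ell$ of his moves are on $C$, so

$$u_{\ell+1}\ge u_\ell-(a+2j_\ell).\tag{7}$$

Each vertex of $J$ had load at most $\ell$ when the stage began. Thus (5) gives $u_\ell\ge Q(j_\ell,\ell)-2\Delta$. Combining this with (7) and $a+2j_\ell\le2n\le2\Delta$, we get

$$u_{\ell+1}\ge Q(j_\ell,\ell+1)-4\Delta.\tag{8}$$

We will use (7) when $j_\ell$ is small and (8) when it is large.

**A comparison function.** For real $m\in[a,n]$, put

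$$h(m)=\frac{F(m)}m-p(n-m).$$

Then $h(n)=0$ and $h'(m)=p\bigl(2\ln(n/m)-1\bigr)<0$. Let $H=h(a)$. The function $h$ has a differentiable inverse $m(\ell)$, which decreases from $n$ to $a$ as $\ell$ runs over $[0,H]$. Define

$$f(\ell)=Q\bigl(m(\ell)-a,\ \ell\bigr)\qquad(0\le\ell\le H).$$

At the point $(j,\ell)=(m-a,h(m))$ we have

$$\partial_jQ=p(2m-n)-h(m)=-m\,h'(m),\qquad\partial_\ell Q=-(m-a).$$

The chain rule and $m(H)=a$ give

$$f'(\ell)=-(2m(\ell)-a),\qquad f(H)=0.\tag{9}$$

Also, $2\ln(n/a)<1$ implies $H\le p(2a-n)$. So for $\ell\le H$, the function $Q(j,\ell)$ is increasing in $j\ge0$.

**Claim.** *For every integer $\ell\in[0,H]$, we have $u_\ell\ge f(\ell)-4\Delta$.*

*Proof.* The case $\ell=0$ follows from (6). Suppose that the claim holds for $\ell$, where $\ell+1\le H$. Put $j^*=m(\ell+1)-a\ge0$.

If $j_\ell\ge j^*$, then (8) gives

$$u_{\ell+1}\ge Q(j^*,\ell+1)-4\Delta=f(\ell+1)-4\Delta.$$

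If $j_\ell<j^*$, then (9) gives $-f'\ge a+2j^*>a+2j_\ell$ throughout $[\ell,\ell+1]$. So by (7),

$$u_{\ell+1}\ge f(\ell)-(a+2j_\ell)-4\Delta\ge f(\ell+1)-4\Delta.\qquad\square$$

**Counting the moves.** Let $L\ge0$ be the least integer with $u_L=0$. If $L\le H$, then the Claim and (9) give $4\Delta\ge f(L)\ge a(H-L)$. So in every case,

$$aL\ge aH-4\Delta.$$

If $L\ge1$, then stage $L-1$ is nonempty, and Max's strategy ensures that every vertex of $Z$ has final load at least $L-1$. This bound is trivial if $L=0$. By (5), the total final load of $C$ is at least $pa(n-a)-2\Delta$. The number of moves is the sum of all final loads, so it is at least

$$pa(n-a)-2\Delta+a(L-1)\ \ge\ pa(n-a)+aH-7\Delta\ =\ F(a)-7\Delta.$$

Finally, $|F'|\le2n$ on $[n/\sqrt e,n]$, so $F(a)\ge pn^2/e-2n$. The game therefore lasts at least $pn^2/e-9\Delta$ moves. Together with Section 2, this proves Theorem 1. $\qquad\square$

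## 4. Proof of Corollary 2

We may assume that $n\ge4$. The graph $K_n$ satisfies (1) with $p=1$ and $\Delta=n$. This proves (a).

For (b), we use the Chernoff bound [2, Theorem 2.1]: if $X$ is binomial with mean $\mu$ and $s>0$, then

$$\Pr(|X-\mu|\ge s)\le2\exp\Bigl(-\frac{s^2}{2(\mu+s/3)}\Bigr).$$

In $\mathcal G(n,p)$, the number of edges inside a fixed set, or between two fixed disjoint sets, is binomial with mean at most $pn^2/2$. Take $s=2n\sqrt{pn}$, which is at most $2pn^2$ since $pn\ge1$. Each such count differs from its mean by at least $s$ with probability at most $2e^{-12n/7}$.

There are at most $2^n+3^n$ counts, and $12/7-\ln3>1/2$. So with probability $1-O(e^{-n/2})$, all of them are within $s$ of their means. In that case (1) holds with

$$\Delta=2s+n\le5n\sqrt{pn},$$

where the term $n$ covers the difference between $p|S|^2$ and $p|S|(|S|-1)$. Theorem 1 now gives the first assertion of (b). If $pn\to\infty$, then $n\sqrt{pn}=o(pn^2)$, and the second assertion follows using (a). $\qquad\square$
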